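\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,bbm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\dem}{\boldsymbol{\mu}}
\newcommand{\slc}{\boldsymbol{\nu}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\qg}{\mathbf{g}}
\newcommand{\RF}{\mathfrak{R}}
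\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Short proofs of Lebesgue-type estimates]{Short proofs of Lebesgue-type
estimates for greedy algorithms in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the four main theorems of
[M.~Berasategui, P.~M.~Bern\'a, H.~V.~Chu, and A.~Garc\'ia, Lebesgue-type
estimates for greedy algorithms in quasi-Banach spaces, arXiv:2508.16893].
First, one argument determines the growth of both the strong partially greedy
and the almost greedy Lebesgue parameters. Second, we bound the Chebyshev
Lebesgue parameter without the truncation operator, and the bound is linear in
every $p$-Banach space. Finally, we replace the two constructions behind the
theorems on optimal powers by a single space, obtained by adding one vector per
block to the unit ball of a lattice. Its verification takes about a page, and
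it attains the power $2$ exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\noindent
Let $0<p\le1$. A \emph{$p$-Banach space} over $\FF=\mathbb R$ or $\mathbb C$ is
a vector space $\XX$ that is complete for a quasi-norm satisfying
\[
\|f+g\|^p\ \le\ \|f\|^p+\|g\|^p,\quad f,g\in\XX.
\]
Up to renorming, these are all the quasi-Banach spaces. A \emph{fundamental
minimal system} for $\XX$ is a sequence $\XB=(\xx_n)_{n=1}^\infty$ that has
dense span and admits biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$. Both
sequences are assumed to be bounded, so the coefficients $f_n:=\xx_n^*(f)$ of
each $f\in\XX$ tend to zero. For a finite set $A\subset\NN$, let $\EE_A$ consist
of the families $(\varepsilon_n)_{n\in A}$ of unimodular scalars, and put
\[
\Ind_{\varepsilon,A}\ :=\ \sum_{n\in A}\varepsilon_n\xx_n,\quad
\Ind_A\ :=\ \sum_{n\in A}\xx_n,\quad
P_A(f)\ :=\ \sum_{n\in A}f_n\xx_n.
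\]
Write $P_k:=P_{\{1,\dots,k\}}$ and $P_0:=0$. The system is a \emph{Markushevich
basis} if the functionals $\xx_n^*$ separate points, and a \emph{Schauder basis}
if $K_b:=\sup_k\|P_k\|<\infty$.

The Thresholding Greedy Algorithm of Konyagin and Temlyakov \cite{KT}
approximates $f$ by $P_A(f)$, where $A$ is a \emph{greedy set} of $f$, that is,
$|f_n|\ge|f_j|$ for $n\in A$ and $j\notin A$. Its performance is measured by the
least constants such that, for all $f\in\XX$ and all greedy sets $A$ of $f$ with
$|A|\le m$,
\begin{gather*}
\|P_A(f)\|\ \le\ \qg_m\|f\|,\qquad \|f-P_A(f)\|\ \le\ \qg_m^c\|f\|,\\
\|f-P_A(f)\|\ \le\ \LL_m^a\inf_{|D|\le|A|}\|f-P_D(f)\|,\\
\|f-P_A(f)\|\ \le\ \LL_m^s\min_{0\le k\le|A|}\|f-P_k(f)\|.
\end{gather*}
The \emph{quasi-greedy parameters} $\qg_m$ and $\qg_m^c$ are at least $1$ and
their $p$th powers differ by at most $1$, so $\qg_m\approx\qg_m^c$. Boundedness
of $\LL_m^a$ defines the \emph{almost greedy} bases \cite{DKKT}, and boundedness
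of $\LL_m^s$ defines the \emph{strong partially greedy} ones \cite{BBL}.

\begin{definition}\label{deflambda}
The \emph{squeeze symmetry parameter} $\la_m$ is the least $C$ such that
\[
t\,\|\Ind_{\varepsilon,A}\|\ \le\ C\|f\|
\]
whenever $|A|\le m$, $\varepsilon\in\EE_A$, and $f$ has at least $|A|$
coefficients of modulus at least $t$. The \emph{disjoint} parameter $\la_m^d$ is
defined with the extra condition $A\cap\supp(f)=\emptyset$, and the
\emph{conservative} parameter $\la_m^c$ with the extra conditions
$A\subset\{1,\dots,m\}$ and $A<\supp(f)$.
\end{definition}

The largest admissible $t$ is $\min_{n\in B}|f_n|$, where $B$ is a greedy set of
$f$ with $|B|=|A|$. Hence these are the parameters $\la_m$ and $\la_m^d$ of
Albiac, Ansorena, and Bern\'a \cite{AAB}, and the parameter $\la_m^c$ of
Berasategui, Bern\'a, Chu, and Garc\'ia \cite{BBCG}.

Our purpose is to simplify the proofs of the four main theorems of \cite{BBCG}.
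The first of them, \cite[Theorem 1.8]{BBCG}, states that
$\LL_m^s\approx\max\{\qg_m,\la_m^c\}$. We prove it together with its model,
\cite[Theorem 4.2]{AAB}. Set $\kappa_p:=(2^p-1)^{-1/p}$.

\begin{theorem}\label{main1}
Let $\XB$ be a fundamental minimal system for a $p$-Banach space, and let
$(\mathbf M_m,\Lambda_m)$ be either $(\LL_m^s,\la_m^c)$ or $(\LL_m^a,\la_m^d)$.
Then
\[
\max\{\qg_m^c,\,2^{1-1/p}\Lambda_m\}\ \le\ \mathbf M_m\ \le\
\big((\qg_m^c)^p+(\kappa_p\Lambda_m)^p\big)^{1/p}.
\]
In particular, $\LL_m^s\approx\max\{\qg_m,\la_m^c\}$ and
$\LL_m^a\approx\max\{\qg_m,\la_m^d\}$.
\end{theorem}

The second theorem concerns the Chebyshev version of the algorithm \cite{DKK},
which keeps the greedy set and optimizes the coefficients. Let $\LL_m^{ch}$ be
the least constant such that
\[
\inf\{\|f-z\|: z\in\spn(\xx_n:n\in A)\}\ \le\ \LL_m^{ch}\,\|f-y\|
\]
whenever $A$ is a greedy set of $f$ with $|A|=m$ and $y$ is a linear combination
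of at most $m$ vectors of $\XB$. According to \cite[Theorem 1.12]{BBCG}, we have
$\LL_m^{ch}\lesssim\max\{\qg_m,\la_m\}$ for $p=1$ and
$\LL_m^{ch}\lesssim\max\{\qg_m^{1+1/p},\la_m\}$ for $p<1$. The proof, like that
of \cite[Theorem 1.2]{BBGHO}, rests on the truncation operator of \cite{DKK}. We
avoid this operator, and the exponent $1+1/p$ disappears with it.

\begin{theorem}\label{cheby}
For every fundamental minimal system for a $p$-Banach space,
\[
\LL_m^{ch}\ \le\ \big((\qg_m^c)^p+(2\kappa_p\la_m)^p\big)^{1/p}
\ \lesssim\ \max\{\qg_m,\la_m\}.
\]
\end{theorem}

The remaining two theorems take up most of the proofs in \cite{BBCG}. They
answer \cite[Questions 8.3 and 8.4]{AAB} and involve the parameters
\[
\dem_m\ :=\ \sup\frac{\|\Ind_A\|}{\|\Ind_B\|},\quad
\tilde\dem_m\ :=\ \sup\frac{\|\Ind_{\varepsilon,A}\|}{\|\Ind_{\delta,B}\|},\quad
\slc_m\ :=\ \sup\frac{\|\Ind_{\varepsilon,A}+f\|}{\|\Ind_{\delta,B}+f\|}.
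\]
Here $1\le|A|=|B|\le m$, $\varepsilon\in\EE_A$, $\delta\in\EE_B$, and $f$
satisfies $\max_n|f_n|\le1$ and $\supp(f)\cap(A\cup B)=\emptyset$.

\begin{definition}[{\cite[Definition 1.15]{BBCG}}]
For parameters $\mathbf a_m$ and $\mathbf b_m$, let
$\RF_B(\mathbf a_m,\mathbf b_m)$ be the infimum of the numbers $R$ such that
$\sup_m\mathbf a_m/\mathbf b_m^R<\infty$ for every fundamental minimal system.
Restricting to Markushevich bases gives $\RF_M$, and restricting to Schauder
bases gives $\RF_S$.
\end{definition}

\begin{remark}\label{ratio}
Clearly $\RF_S\le\RF_M\le\RF_B$. Suppose that $\mathbf b_m\ge1$, that $c,R>0$,
and that for some basis we have $\mathbf a_m\to\infty$ and
$\mathbf a_m\ge c\,\mathbf b_m^R$ along a sequence of indices. Then
$\mathbf a_m/\mathbf b_m^{R'}$ is unbounded for every $R'<R$, so the ratio
function of any class containing that basis is at least $R$.
\end{remark}

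\begin{theorem}[{cf.\ \cite[Theorem 1.20]{BBCG}}]\label{main3}
Every fundamental minimal system for a $p$-Banach space satisfies
$\la_m\le4^{1/p-1}(\LL_m^a)^2$. Moreover,
\[
\RF_M(\la_m,\LL_m^a)\ =\ \RF_B(\la_m,\LL_m^a)\ =\ 2
\quad\mbox{and}\quad\RF_S(\la_m,\LL_m^a)\ =\ 1.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.22]{BBCG}}]\label{main4}
If $\mathbf a_m$ is any of $\la_m$, $\dem_m$, $\tilde\dem_m$, and $\slc_m$, then
\[
\RF_M(\mathbf a_m,\la_m^d)\ =\ \RF_B(\mathbf a_m,\la_m^d)\ =\ 2.
\]
For Schauder bases, $\RF_S(\la_m,\la_m^d)=1$.
\end{theorem}

The difficulty in these two theorems is the lower bound $\RF_M\ge2$. In
\cite[Propositions 4.4 and 5.2]{BBCG} it is obtained from two spaces whose norms
are suprema over constrained families of functionals. Each space needs a
three-case estimate of $\la_m^d$, the second needs a further case analysis for
$\qg_m$, and a gliding hump lemma shows that the bases are Markushevich. We use
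one space, whose norm is an infimum over decompositions. The Markushevich
property is then immediate, the estimate of $\la_m^d$ comes from one inequality
applied twice, and the estimate of $\qg_m$ comes from the triangle inequality.
The conclusion is also stronger. The examples of \cite{BBCG} are shown to beat
the power $2-\varepsilon$ for each $\varepsilon>0$, while ours attains the
power $2$; see \eqref{sharp1} and \eqref{sharp2}.

Several ingredients are borrowed. The vectors $v_k$ of Section~\ref{S3} are
adapted from the test vectors in those two propositions, and so is the contrast
between $\ell_1$ and $\ell_2$ behavior at rapidly growing scales. An earlier
example with a nearly quadratic gap, for the democracy parameters, is
\cite[Theorem 5.4]{BBGHO}. The proof of Theorem~\ref{main1} only streamlines the
arguments of \cite{AAB,BBCG}: the upper bound uses their decomposition, and in
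the lower bound a change of sign replaces the appeal to $\qg_m^c$. The other
auxiliary results are credited where they appear. No proof below relies on a
result from the references.

\subsection{Further notation}
We write $\supp(f):=\{n:f_n\ne0\}$. For sets of integers, $A<B$ means that every
element of $A$ is smaller than every element of $B$, and
$A_{>j}:=\{n\in A:n>j\}$, with similar notation for $<$, $\le$, and $\ge$. The
constants implicit in $\lesssim$ and $\approx$ depend only on $p$. Comparing
$\xx_1$ with $\xx_2$ in both directions shows that $1\le\la_m^d\le\la_m$. Our
examples are Banach spaces, so they are $p$-Banach spaces for every $p$.

\subsection{Structure of the paper}
Section~\ref{S2} proves Theorems~\ref{main1} and~\ref{cheby}. Section~\ref{S3}
constructs the example and contains all the estimates for it. Theorem~\ref{main4}
is deduced in Section~\ref{S4}, and Theorem~\ref{main3} in Section~\ref{S5}.

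\section{Proofs of Theorems \ref{main1} and \ref{cheby}}\label{S2}

We begin with a form of the convexity estimate \cite[Corollary 1.3]{AABW}.

\begin{lemma}\label{convexity}
Let $u=\sum_{n\in S}a_n\xx_n$, where $|S|\le m$ and $|a_n|\le t$. If $h$ has at
least $|S|$ coefficients of modulus at least $t$, then
$\|u\|\le\kappa_p\la_m\|h\|$. We may replace $\la_m$ by $\la_m^d$ if
$S\cap\supp(h)=\emptyset$, and by $\la_m^c$ if $S\subset\{1,\dots,m\}$ and
$S<\supp(h)$.
\end{lemma}

\begin{proof}
Every number in $[0,1]$ has the form $\sum_{j\ge1}\pm2^{-j}$. Hence
$u=\sum_{j\ge1}2^{-j}\,t\Ind_{\varepsilon^j,S}$ for suitable
$\varepsilon^j\in\EE_S$. Apply Definition~\ref{deflambda} to each term and use
$\sum_{j\ge1}2^{-jp}=\kappa_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $A$ be a greedy set of $f$ with $|A|\le m$, and let $|D|\le|A|$. In the case
of $\LL_m^s$, take $D$ to be an initial interval. With $h:=f-P_D(f)$,
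\[
f-P_A(f)\ =\ \big(h-P_{A\setminus D}(h)\big)+P_{D\setminus A}(f).
\]
The set $A\setminus D$ is greedy for $h$, so the first term has norm at most
$\qg_m^c\|h\|$. The coefficients of $h$ on $A\setminus D$ are at least as large
in modulus as those of the second term, $|A\setminus D|\ge|D\setminus A|$, and
$h$ vanishes on $D$. By Lemma~\ref{convexity}, the second term has norm at most
$\kappa_p\Lambda_m\|h\|$. This proves the upper bound.

Taking $D=\emptyset$ shows that $\qg_m^c\le\mathbf M_m$. Now let $f$,
$A\ne\emptyset$, and $\varepsilon$ be as in the definition of $\Lambda_m$. Let
$B$ be a greedy set of $f$ with $|B|=|A|$; we may assume that
$t=\min_{n\in B}|f_n|>0$. Put $D:=\{1,\dots,\max A\}$ in the case of $\LL_m^s$
and $D:=A$ in the case of $\LL_m^a$. Then $|D|\le m$ and $f$ vanishes on $D$.
The set $B\cup(D\setminus A)$ has $|D|$ elements and is greedy for both vectors
\[
F_\pm\ :=\ f\pm t(\Ind_{\varepsilon,A}+\Ind_{D\setminus A}).
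\]
Since $F_\pm-P_D(F_\pm)=f$, we get
$\|f-P_B(f)\pm t\Ind_{\varepsilon,A}\|\le\mathbf M_m\|f\|$. Subtracting the two
vectors gives $2t\|\Ind_{\varepsilon,A}\|\le2^{1/p}\mathbf M_m\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cheby}]
Let $A$ be a greedy set of $f$, let $y\in\spn(\xx_n:n\in B)$ with $|A|=|B|=m$,
and put $h:=f-y$. We may assume that $B\ne A$. Among the coefficients of $h$
indexed by $A\cup B$, choose the $|A\setminus B|$ largest in modulus. Let $G$ be
their set of indices and $t:=\min_{n\in G}|h_n|$. Since $h_n=f_n$ for
$n\notin B$,
\[
t\ \ge\ \min_{n\in A\setminus B}|f_n|\ \ge\ \max_{n\notin A}|f_n|.
\]
In particular, $G$ is a greedy set of $h$. The vector
$w:=f-(h-P_G(h))=y+P_G(h)$ lies in $\spn(\xx_n:n\in A\cup B)$, so
\[
f-P_A(w)\ =\ \big(h-P_G(h)\big)+P_{B\setminus A}(w).
\]
The first term has norm at most $\qg_m^c\|h\|$. On $B\setminus A$, the
coefficients of both $f$ and $h-P_G(h)$ have modulus at most $t$, so those of
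$w$ have modulus at most $2t$. As $|B\setminus A|=|G|$, Lemma~\ref{convexity}
bounds the norm of the second term by $2\kappa_p\la_m\|h\|$.
\end{proof}

\section{A Markushevich basis built from a lattice}\label{S3}

Choose positive even integers $s_k$ such that, with $m_k:=2s_k^4$,
\[
s_{k+1}\ >\ m_1+\dots+m_k,\quad k\in\NN.
\]
Partition $\NN$ into intervals $J_k$ of length $m_k$, and split $J_k$ into two
halves $U_k$ and $V_k$ of size $s_k^4$. If $|E|\le m_k$, then
\begin{equation}\label{scales}
\sum_{l\ne k}\frac{|E\cap J_l|}{s_l}\ \le\ s_k,
\end{equation}
because the terms with $l<k$ add up to at most $s_k-1$, and those with $l>k$ to
at most $m_k/s_{k+1}\le1$.

Let $\YY$ be the Banach lattice of scalar sequences for which
\[
\|y\|_\YY\ :=\ \max\Big\{\|y\|_2,\ \sum_{k=1}^\infty\frac1{s_k}
\sum_{n\in V_k}|y_n|\Big\}
\]
is finite. With $\Ind_A$ denoting the indicator sequence of $A$, put
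\[
v_k\ :=\ \Ind_{U_k}+\theta_k\Ind_{V_k},\quad\mbox{where}\quad
\theta_k\ :=\ \begin{cases}1,&\mbox{if $k$ is odd;}\\
1/s_k,&\mbox{if $k$ is even.}\end{cases}
\]
Let $\XX$ consist of the sequences $f$ that have a coordinatewise decomposition
\begin{equation}\label{decomp}
f\ =\ y+\sum_{l=1}^\infty c_lv_l\quad\mbox{of finite \emph{cost}}\quad
\rho\ :=\ \|y\|_\YY+\sum_{l=1}^\infty s_l|c_l|,
\end{equation}
and let $\|f\|$ be the infimum of these costs. Thus
\begin{equation}\label{basic}
\|f\|_\infty\ \le\ \|f\|\ \le\ \|f\|_\YY\ \le\ \|f\|_1
\quad\mbox{and}\quad\|v_k\|\ \le\ s_k.
\end{equation}

\begin{lemma}\label{markushevich}
The space $\XX$ is a Banach space. Its unit vectors form a Markushevich basis,
and both this basis and its dual system are normalized.
\end{lemma}

\begin{proof}
The pairs $(y,(c_l)_l)$, normed by their cost, form a Banach space in which the
finitely supported pairs are dense. Formula \eqref{decomp} defines a contraction
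from this space into $\ell_\infty$, and $\XX$ is isometric to the quotient by
its kernel. So $\XX$ is a Banach space in which $c_{00}$ is dense. The
coordinates separate points because $\XX$ is a space of sequences, and
normalization follows from \eqref{basic}.
\end{proof}

The idea is that $v_k$ has norm at most $s_k$, whereas the indicator of half of
$V_k$ has norm of order $s_k^3$. This makes $\la_{m_k}$ large. But if $f$
vanishes on part of $V_k$, then $y$ has to cancel $c_kv_k$ there, and the cost
of this cancellation keeps $\la_{m_k}^d$ small.

\begin{proposition}\label{example}
Fix $k\in\NN$ and write $s=s_k$ and $m=m_k$. The unit vector basis of $\XX$ has
the following properties:
\begin{enumerate}
\item[(a)] $\la_m^d\le4s$;
\item[(b)] $\la_m\ge s^2/2$, and if $k$ is odd, then $\dem_m\ge s^2/2$;
\item[(c)] if $k$ is even, then $\|P_E\|\le2s$ whenever $|E|\le m$.
\end{enumerate}
\end{proposition}

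\begin{proof}
(a) Let $1\le|A|\le m$, and let $f$ vanish on $A$ and have at least $|A|$
coefficients of modulus at least $1$. Take any decomposition \eqref{decomp} of
$f$. Its cost satisfies $\rho\ge1$ and $|c_l|\le\rho/s_l$ for all $l$. Given an
integer $0\le r\le|A|$, choose a set $E$ of $r$ indices on which $|f_n|\ge1$.
Sum the inequalities $1\le|y_n|+|c_l|$, $n\in E\cap J_l$, over $E$. By the
Cauchy--Schwarz inequality and \eqref{scales},
\begin{equation}\label{key}
r\ \le\ \sqrt r\,\|y\|_2+r|c_k|+\sum_{l\ne k}|E\cap J_l|\,|c_l|
\ \le\ \sqrt r\,\rho+r|c_k|+s\rho.
\end{equation}

First take $r=|A|\le2s^4$ and divide by $\sqrt r$. Since $s\ge2$, we obtain
\[
\sqrt{|A|}\ \le\ \rho+\sqrt2\,s\rho+s\rho\ \le\ 3s\rho.
\]
Next take $r=|A\cap V_k|\le s^4$. On $A\cap V_k$ we have $y_n=-\theta_kc_k$, so
$\rho\ge r\theta_k|c_k|/s\ge r|c_k|/s^2$. Now \eqref{key} gives
\[
|A\cap V_k|\ \le\ s^2\rho+s^2\rho+s\rho\ \le\ 3s^2\rho.
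\]
Using \eqref{scales} once more, for every $\varepsilon\in\EE_A$ we have
\[
\|\Ind_{\varepsilon,A}\|\ \le\ \|\Ind_{\varepsilon,A}\|_\YY\ \le\
\max\Big\{\sqrt{|A|},\ \frac{|A\cap V_k|}{s}+s\Big\}\ \le\ 4s\rho.
\]
Taking the infimum over all decompositions proves (a).

(b) Let $A$ be a finite set that contains exactly half of $V_k$. In any
decomposition of $\Ind_A$, the sequence $y$ equals $1-\theta_kc_k$ on one half
of $V_k$ and $-\theta_kc_k$ on the other. Therefore,
\[
\|y\|_\YY\ \ge\ \frac1s\cdot\frac{s^4}2\big(|1-\theta_kc_k|+|\theta_kc_k|\big)
\ \ge\ \frac{s^3}2,
\]
and so $\|\Ind_A\|\ge s^3/2$. On the other hand, $\|v_k\|\le s$ and $v_k$ equals
$1$ on $U_k$. Choosing $A\subset V_k$ gives $\la_m\ge s^2/2$. If $k$ is odd,
then $v_k=\Ind_{J_k}$, and choosing $|A|=m$ gives $\dem_m\ge s^2/2$.

(c) Since $\theta_k=1/s$, we have
$\|P_E(v_k)\|_\YY\le\|v_k\|_\YY=\sqrt{s^4+s^2}\le2s\,s_k$. For $l\ne k$,
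\eqref{basic} and \eqref{scales} give
$\|P_E(v_l)\|_\YY\le|E\cap J_l|\le s\,s_l$. Thus, for every decomposition of
$f\in\XX$,
\[
\|P_E(f)\|\ \le\ \|P_E(f)\|_\YY\ \le\ \|y\|_\YY+2s\sum_{l=1}^\infty s_l|c_l|
\ \le\ 2s\rho.\qedhere
\]
\end{proof}

\section{\texorpdfstring{The ratios of $\la_m$ and $\la_m^d$}
{The ratios of the squeeze symmetry parameters}}\label{S4}

The two subsections below together prove Theorem~\ref{main4}.

\subsection{\texorpdfstring{Value of $\RF_S(\la_m,\la_m^d)$}{Schauder bases}}
The following is a variant of \cite[Theorem 4.1]{BBCG}. We cut the sets at a
suitable index, as is done there, but treat that index separately and so avoid
distinguishing cases.

\begin{proposition}\label{schauder}
Every Schauder basis of a $p$-Banach space satisfies
\[
\la_m\ \le\ (1+4K_b^p)^{1/p}\la_m^d.
\]
\end{proposition}

\begin{proof}
Let $1\le|A|=|B|=r\le m$, let $\varepsilon\in\EE_A$, and suppose that
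$|f_n|\ge t$ on $B$. List the elements of $A$ and $B$ in nondecreasing order,
with common elements listed twice, and let $j$ be the $r$th term. At most $r$
terms lie strictly on either side of $j$, so
\[
|A_{>j}|\ \le\ r-|B_{>j}|\ =\ |B_{\le j}|\quad\mbox{and}\quad
|A_{<j}|\ \le\ r-|B_{<j}|\ =\ |B_{\ge j}|.
\]
It follows that
\[
t\|\Ind_{\varepsilon,A_{>j}}\|\ \le\ \la_m^d\|P_j(f)\|\quad\mbox{and}\quad
t\|\Ind_{\varepsilon,A_{<j}}\|\ \le\ \la_m^d\|f-P_{j-1}(f)\|.
\]
For any $n\in B$ we also have
$t\|\xx_j\|\le\la_m^d\|f_n\xx_n\|=\la_m^d\|P_n(f)-P_{n-1}(f)\|$; when $n=j$,
this holds because $\la_m^d\ge1$. Add the $p$th powers of the three estimates.
\end{proof}

Hence $\RF_S(\la_m,\la_m^d)\le1$. The canonical basis of $\ell_1\oplus_1\ell_2$
satisfies $\la_m\ge\sqrt m$, and $\la_m\ge\la_m^d$ always holds. By
Remark~\ref{ratio}, $\RF_S(\la_m,\la_m^d)=1$.

\subsection{\texorpdfstring{Values of $\RF_B$ and $\RF_M$}
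{General systems and Markushevich bases}}
The upper bounds are known \cite[Lemma 4.1 and Section 8]{AAB}, and we include
their short proof.

\begin{lemma}\label{upper}
Every fundamental minimal system for a $p$-Banach space satisfies
\[
\dem_m\ \le\ \tilde\dem_m\ \le\ \la_m\ \le\ (\la_m^d)^2\quad\mbox{and}\quad
\dem_m\ \le\ \slc_m\ \le\ 3^{1/p}\la_m.
\]
\end{lemma}

\begin{proof}
The inequalities $\dem_m\le\tilde\dem_m\le\la_m$ and $\dem_m\le\slc_m$ are
immediate from the definitions. Fix $1\le|A|=|B|\le m$ and
$\varepsilon\in\EE_A$. Given $f\in\spn(\XB)$, choose $D$ disjoint from
$A\cup\supp(f)$ with $|D|=|A|$. Then
\[
\min_{n\in B}|f_n|\,\|\Ind_{\varepsilon,A}\|\ \le\
\la_m^d\min_{n\in B}|f_n|\,\|\Ind_D\|\ \le\ (\la_m^d)^2\|f\|.
\]
The outer terms are continuous in $f$, so $\la_m\le(\la_m^d)^2$.

Finally, let $h=\Ind_{\delta,B}+f$ be as in the definition of $\slc_m$. Each of
the three terms in
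$\Ind_{\varepsilon,A}+f=h+\Ind_{\varepsilon,A}-\Ind_{\delta,B}$ has norm at most
$\la_m\|h\|$. Hence $\slc_m\le3^{1/p}\la_m$.
\end{proof}

Let $\mathbf a_m$ be one of $\la_m$, $\dem_m$, $\tilde\dem_m$, and $\slc_m$.
Lemma~\ref{upper} gives $\RF_B(\mathbf a_m,\la_m^d)\le2$ and
$\mathbf a_m\ge\dem_m$. For the Markushevich basis of Section~\ref{S3} and odd
$k$, parts (a) and (b) of Proposition~\ref{example} yield
\begin{equation}\label{sharp1}
\mathbf a_{m_k}\ \ge\ \dem_{m_k}\ \ge\ \frac{s_k^2}2\ \ge\
\frac{(\la_{m_k}^d)^2}{32}.
\end{equation}
Since $s_k\to\infty$, Remark~\ref{ratio} gives
$\RF_M(\mathbf a_m,\la_m^d)\ge2$. This completes the proof of
Theorem~\ref{main4}.

\section{\texorpdfstring{The ratios of $\la_m$ and $\LL_m^a$}
{The ratios with the almost greedy parameter}}\label{S5}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem~\ref{main1}, $\la_m^d\le2^{1/p-1}\LL_m^a$. Together with
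Lemma~\ref{upper}, this gives $\la_m\le4^{1/p-1}(\LL_m^a)^2$, so
$\RF_B(\la_m,\LL_m^a)\le2$. Together with Proposition~\ref{schauder}, it gives
$\RF_S(\la_m,\LL_m^a)\le1$.

In a Banach space, Theorem~\ref{main1} also gives
$\LL_m^a\le\qg_m^c+\la_m^d$. For the canonical basis of $\ell_1\oplus_1\ell_2$
we have $\qg_m^c=1$, whence $\LL_m^a\le2\la_m$, and $\la_m\to\infty$. By
Remark~\ref{ratio}, $\RF_S(\la_m,\LL_m^a)\ge1$.

For the Markushevich basis of Section~\ref{S3} and even $k$, parts (c) and (a)
of Proposition~\ref{example} give $\LL_{m_k}^a\le(1+2s_k)+4s_k\le7s_k$. By part
(b),
\begin{equation}\label{sharp2}
\la_{m_k}\ \ge\ \frac{s_k^2}2\ \ge\ \frac{(\LL_{m_k}^a)^2}{98}.
\end{equation}
By Remark~\ref{ratio}, $\RF_M(\la_m,\LL_m^a)\ge2$.
\end{proof}

\end{document}
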